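# Exact criteria for the delay-independent global stability of an $n$-dimensional Nicholson system

Claude

*Autonomous unpublished manuscript*

## Abstract

We study when the positive equilibrium $x^*$ of a Nicholson's blowflies system with patch structure is globally asymptotically stable for all delays. Faria and Röst proved that this is so if no component of $x^*$ exceeds 2. For bounded time-varying delays, we give a finite-dimensional condition which is necessary and sufficient. From it we derive an explicit M-matrix test, which contains the theorem of Faria and Röst and allows components of any size. If all components lie in $[4/3,3]$, the test is also necessary, even for constant delays. In this range, local stability for all delays is therefore equivalent to global stability for all delays. A two-patch example shows that the equivalence is false in general, and that the exponential growth rate of the weight in our test is optimal.

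## 1. Introduction

A population whose delayed feedback would make it oscillate in isolation may be stabilized by exchanging individuals with other patches. Stability conditions imposed on each patch separately miss this effect. Our aim is to find conditions which account for it exactly.

We consider the patch version of the blowflies equation of Gurney, Blythe and Nisbet [13],
$$x_i'(t)=-d_ix_i(t)+\sum_{j=1}^n a_{ij}x_j(t)+\sum_{k=1}^m\beta_{ik}\,h\big(x_i(t-\tau_{ik}(t))\big),\qquad i=1,\dots,n, \tag{1.1}$$
where $h(x)=xe^{-x}$, $a_{ij},\beta_{ik}\ge0$, $a_{ii}=0$, and
$$\beta_i:=\sum_k\beta_{ik}>0,\qquad d_i>\sum_j a_{ji}.$$
The delays are continuous functions from $[0,\infty)$ to some interval $[0,\tau]$. Put
$$A=[a_{ij}],\quad B=\operatorname{diag}(\beta_i),\quad D=\operatorname{diag}(d_i),\quad L=D-A.$$
We always assume that $(B-L)c>0$ for some vector $c>0$. By [11, Theorem 4.3], there is then a unique positive equilibrium $x^*$. The assumption is also necessary for its existence, as one sees by taking $c=x^*$. The matrix $A$ may be reducible.

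Faria and Röst [11, Theorems 5.1 and 5.2] proved that $x^*$ is globally asymptotically stable for all constant delays if $x_i^*\le2$ for every $i$. This holds in particular if
$$1<\gamma_i\le e^2,\qquad\text{where }\ \gamma_i=\frac{\beta_i}{d_i-\sum_ja_{ij}}.$$
Criteria of this kind were refined, and extended to time-dependent delays and coefficients, by Faria [7, 8] and by Caetano and Faria [3]. Berezansky and Braverman [1] applied M-matrix conditions based on Lipschitz constants to patch models. Liz and Ruiz-Herrera [16] and El-Morshedy and Ruiz-Herrera [4] deduced global attraction in delay systems from properties of associated maps. For criteria which restrict the size of the delays, see [3, 6]. These works give sufficient conditions. We know of no necessary and sufficient condition for coupled systems (1.1).

The natural candidate comes from the linearization. Stability for all constant delays forces
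$$N_0=L-\operatorname{diag}\big(\beta_ie^{-x_i^*}|1-x_i^*|\big)$$
to be an M-matrix. For $n=1$ this says $x^*\le2$, so it also gives global stability. To describe what happens for general $n$, we introduce the continuous weight
$$\kappa(r)=\begin{cases}1-r/3-r^2/8,&0<r\le4/3,\\ r-1,&4/3\le r\le3,\\ 15e^{r-3}/r-3,&r\ge3,\end{cases}$$
and the matrix
$$N_\kappa=L-\operatorname{diag}\big(\beta_ie^{-x_i^*}\kappa(x_i^*)\big).$$
We prove the following.

- The equilibrium is globally asymptotically stable for all bounded time-varying delays if and only if a system of at most $2n$ strict inequalities, not involving the delays, has no solution (Theorem 2.1).
- This is the case whenever $N_\kappa$ is an M-matrix (Theorem 4.1). Hence, if $4/3\le x_i^*\le3$ for all $i$, the linear condition is necessary and sufficient, for constant and for variable delays (Theorem 4.2).
- In general the linear condition is not sufficient, even for two patches with one constant delay (Theorem 5.1).

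For constant delays and equilibria outside this range, a gap remains between our necessary and our sufficient conditions; see Remark 5.2.

Enclosing solutions in boxes is a known technique [5, 16]. For scalar equations, Braverman and Zhukovskiy [2] also showed that variable delays can make such enclosures sharp. The main new ingredient here is a convex function of the lower and upper deviations from $x^*$, which turns the nonlinear inequalities for a box into a linear one. Convexity handles the migration terms, as in Weinberger's work on invariant sets [17].

Inequalities between vectors are componentwise, and $\mathbf 1=(1,\dots,1)$. Initial functions are continuous and non-negative on $[-\tau,0]$, and positive at $0$. The equilibrium is *GAS* if it is stable and attracts all the corresponding solutions.

**Definition 1.1.** The equilibrium $x^*$ is **absolutely GAS** if it is GAS for every choice of positive constant delays. It is **robustly GAS** if it is GAS for every choice of bounded continuous delays.

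As in [11], an **M-matrix** has non-positive off-diagonal entries and eigenvalues with non-negative real parts; it may be singular. See [12] for the standard properties. By diagonal dominance, $L$ is a non-singular M-matrix. Thus $e^{-Ls}\ge0$ decays exponentially, and $L^{-1}=\int_0^\infty e^{-Ls}ds$.

Section 2 contains the exact criterion, and Section 3 the estimates for the nonlinearity. These are combined in Section 4 to obtain the explicit results. The counterexamples are in Section 5.

## 2. Boundedness of solutions, expanding boxes, an exact criterion

Write $j\in I(i)$ if $j=i$ or if patch $i$ can be reached from patch $j$ along routes with positive migration rates. The $(i,j)$ entries of $L^{-1}$ and of $e^{-Ls}$, $s>0$, are positive for $j\in I(i)$ and zero otherwise. We shall use that, for $x>0$,
$$\begin{aligned}h(y)&>\theta h(x)&&\text{if }0<\theta<1,\ y\in[\theta x,x],\\ h(y)&<\theta h(x)&&\text{if }\theta>1,\ y\in[x,\theta x].\end{aligned}\tag{2.1}$$
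Permanence is known in greater generality [9], but the following weak form suffices here.

**Lemma 2.1.** *Every solution of (1.1) is bounded and bounded away from zero on $[0,\infty)$.*

*Proof.* Positivity follows from $x_i'\ge-d_ix_i$. Since $x'\le-Lx+e^{-1}B\mathbf 1$, all components are bounded by some $H$. Choose $\theta\in(0,1)$ such that $x(t)>\theta x^*$ on $[0,\tau]$ and $h(H)>\theta h(x_i^*)$ for all $i$. As $h$ is unimodal, (2.1) gives $h>\theta h(x_i^*)$ on $[\theta x_i^*,H]$. At a first time $t>\tau$ when some $x_i(t)=\theta x_i^*$, we would have
$$x_i'(t)>-\theta(Lx^*)_i+\theta\beta_ih(x_i^*)=0,$$
which is impossible. ∎

For a box $[l,u]$ with $0<l\le x^*\le u$, put
$$\underline h_i=\min_{[l_i,u_i]}h,\qquad \overline h_i=\max_{[l_i,u_i]}h,\qquad \hat l=L^{-1}B\underline h,\qquad \hat u=L^{-1}B\overline h .$$

**Definition 2.1.** Such a box is **expanding** if there is a non-empty set $J$ of patches such that $l_i=u_i=x_i^*$ for $i\notin J$, while for $i\in J$ we have $l_i<x_i^*<u_i$ and
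$$(Lu)_i<\beta_i\overline h_i,\qquad (Ll)_i>\beta_i\underline h_i. \tag{2.2}$$

Fix $\tau$. Let $\mathcal S$ be the set of Lipschitz functions $x:(-\infty,0]\to(0,\infty)^n$ which are bounded, bounded away from zero, and satisfy almost everywhere
$$x'=-Lx+Bf(t),\qquad \min_{s\in[t-\tau,t]}h(x_i(s))\le f_i(t)\le\max_{s\in[t-\tau,t]}h(x_i(s)). \tag{2.3}$$
Solutions of (1.1) satisfy (2.3). Solutions of (2.3) with values in a fixed box are equi-Lipschitz. Moreover, (2.3) is preserved under locally uniform limits, as is seen by writing it as integral inequalities.

**Lemma 2.2.** *If $\mathcal S$ contains a function $x\not\equiv x^*$, then there is an expanding box.*

*Proof.* Let $[l,u]$ be the smallest box containing $x^*$ and the range of $x$. Every $z\in\mathcal S$ with values in this box satisfies
$$z(t)=\int_0^\infty e^{-Ls}Bf(t-s)\,ds,\qquad \underline h\le f\le\overline h. \tag{2.4}$$
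Taking $z=x$ and $z=x^*$, we get $\hat l\le l\le u\le\hat u$.

*Claim. If $u_i=\hat u_i$ or $l_i=\hat l_i$, then $l_j=u_j=x_j^*$ for all $j\in I:=I(i)$.*

Suppose that $u_i=\hat u_i$. There is $z\in\mathcal S$ with values in $[l,u]$ and $z_i(0)=u_i$, namely $x^*$ or a limit of translates of $x$. By (2.4), $f_j=\overline h_j$ almost everywhere for $j\in I$. Since $I(j)\subset I$, it follows that $z_j\equiv\hat u_j$ for $j\in I$, and then (2.3) gives $\overline h_j=h(\hat u_j)$.

Thus $(\hat u_j)_{j\in I}$ is a positive equilibrium of the closed subsystem formed by the patches in $I$. This subsystem satisfies our standing assumptions, with $c=(x_j^*)_{j\in I}$. By uniqueness, $\hat u_j=x_j^*$, and so $u_j=x_j^*$ on $I$.

Let $\theta=\min_{j\in I}l_j/x_j^*$. If $\theta<1$, then (2.1) gives $\underline h_j>\theta h(x_j^*)$ on $I$. Hence $l_j\ge\hat l_j>\theta x_j^*$ on $I$, a contradiction. So $l_j=x_j^*$ on $I$. The case $l_i=\hat l_i$ is treated in the same way, using the second inequality in (2.1). This proves the claim.

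Let $J$ be the non-empty set of those $i$ for which $l_j<u_j$ for some $j\in I(i)$. By the claim, $\hat l_i<l_i$ and $u_i<\hat u_i$ on $J$. For $i\notin J$ we have $\hat l_i=\hat u_i=x_i^*$ and $I(i)\cap J=\emptyset$. Therefore $v=L^{-1}\mathbf 1_J$ vanishes off $J$, where $\mathbf 1_J$ is the indicator vector of $J$.

For small $\varepsilon>0$, the box $[\hat l+\varepsilon v,\hat u-\varepsilon v]$ contains $[l,u]$, strictly in each coordinate of $J$. It is expanding, because
$$L(\hat u-\varepsilon v)=B\overline h-\varepsilon\mathbf 1_J,\qquad L(\hat l+\varepsilon v)=B\underline h+\varepsilon\mathbf 1_J. \qquad ∎$$

**Theorem 2.1.** *The equilibrium $x^*$ is robustly GAS if and only if there is no expanding box.*

*Proof.* Assume that there is no expanding box, so that $\mathcal S=\{x^*\}$. If a solution did not converge to $x^*$, Lemma 2.1 would give translates $x(t_\nu+\cdot)$, with $t_\nu\to\infty$, converging to another element of $\mathcal S$.

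If $x^*$ were not stable, there would be $\varepsilon\in(0,\min_ix_i^*)$ and solutions $x^\nu$, with initial functions tending to $x^*$, which first reach distance $\varepsilon$ from $x^*$ (in the maximum norm) at times $t_\nu$. Gronwall's inequality gives $t_\nu\to\infty$. A subsequence of $x^\nu(t_\nu+\cdot)$ would again converge to an element of $\mathcal S$ other than $x^*$. Hence $x^*$ is GAS.

Conversely, let $[l,u]$ be expanding. If $a_{ji}>0$ for some $i\in J$ and $j\notin J$, then
$$(Lu)_j<\beta_jh(x_j^*)<(Ll)_j.$$
We may then widen $[l_j,u_j]$ slightly and add $j$ to $J$, preserving the other inequalities. So assume that no such pair exists. Then (2.2) holds with equality off $J$. Applying $L^{-1}$, we get $\hat l_i<l_i$ and $\hat u_i>u_i$ on $J$. Also, components outside $J$ which start at $x_j^*$ stay there.

Solutions with $x(0)=u$ have a bound on $[0,\infty)$ which does not depend on the delays or on the initial function. Hence there is $T>1$ with the following property. If such a solution satisfies $x'=-Lx+B\overline h$ on an interval of length $T-1$, then $x_i>u_i$ for $i\in J$ at the end of the interval. Likewise, the forcing $B\underline h$ leads to $x_i<l_i$.

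Put $t_\nu=\nu T$. Take an initial function on $[-3T,0]$ with values in $[l,u]$, with $x(-T)=l$ and $x(0)=u$. We construct the delays recursively, so that $x(t_\nu)\ge u$ for even $\nu$ and $x(t_\nu)\le l$ for odd $\nu$.

Suppose this has been done up to time $t_\nu$, $\nu\ge0$. Then $x_i$ takes all values in $[l_i,u_i]$ on $[t_{\nu-1},t_\nu]$. Choose $s_{i,\nu}$ in this interval such that $h(x_i(s_{i,\nu}))$ equals $\underline h_i$ if $\nu$ is even, and $\overline h_i$ if $\nu$ is odd. Set $s_{i,-1}=-T$. Let $t-\tau_{ik}(t)$ move linearly from $s_{i,\nu-1}$ to $s_{i,\nu}$ on $[t_\nu,t_\nu+1]$, and stay at $s_{i,\nu}$ until $t_{\nu+1}$. By the choice of $T$, the required inequality holds at $t_{\nu+1}$.

These delays are continuous and take values in $[0,3T]$, and the solution does not converge. ∎

**Remark 2.1.** The first half of the proof uses only (2.3) and Lemma 2.1. It therefore also covers bounded distributed delays.

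## 3. Estimates for the Ricker nonlinearity

Let $g_r(y)=ye^{r(1-y)}$ for $r>0$, so that $h(ry)=h(r)g_r(y)$. In this section $0<a<1$, $b>0$, and
$$l=1-a,\qquad u=1+b,\qquad U=\max_{[l,u]}g_r-1,\qquad V=1-\min_{[l,u]}g_r,\qquad P=1-g_r(u).$$
By unimodality, $V=\max\{P,1-g_r(l)\}\ge0$. Note that $g_r(l)$ increases and $g_r(u)$ decreases with $r$. We write $\kappa=\kappa(r)$ and record that
$$\kappa\ge\max\{r-1,\,1-r/2\}\ge1/3. \tag{3.1}$$

If $r\le1$, then $g_r(1+x)\le(1+x)/(1+rx)\le1+(1-r)x$ for $x\ge0$. Hence
$$U\le(1-r)b\qquad(r\le1). \tag{3.2}$$
If $r\ge1$, then $U=\max_{[l,1]}g_r-1$, which is non-decreasing in $r$. For $r>1$ put
$$k=r-1,\qquad a_r=k/r,\qquad E=(e^k-1-k)/k^2 .$$
Then $U=g_r(l)-1$ for $a\le a_r$, while for $a\ge a_r$
$$U=U_r:=e^{r-1}/r-1=kEa_r.$$
The function $U_r$ is convex in $r$, with $U_1=0$. The function $E$ increases with $k$, and is less than $0.6$, $0.72$, $1.1$ at $k=\frac12,1,2$ respectively.

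On $[0,1)\times[0,\infty)$ define
$$\psi_1=(a^3+b^3)^{1/3},\qquad \psi_2=\frac{3a}{5\sqrt{1-a}},\qquad \psi_3=\begin{cases}2b-1,&b\le1,\\ e^{2(b-1)},&b\ge1,\end{cases}$$
and $\psi=\max\{\psi_1,\psi_2,\psi_3\}$. Each $\psi_\nu$ is convex and has a non-negative, non-zero gradient when $a,b>0$. Also $\psi(0,0)=0$.

The exponent 3 makes the quadratic terms of $g_r$ cancel, as the next proof shows. The functions $\psi_2$ and $\psi_3$ take care of very small and very large densities.

**Lemma 3.1.** *If $4/3\le r\le3$, then $a^2P+b^2U\le k(a^3+b^3)$.*

*Proof.* *(i) The case $a\le a_r$.* Write
$$g_r(1+x)=1-kx+x^2\phi(x),\qquad \phi(x)=\int_0^1(1-s)g_r''(1+sx)\,ds.$$
Then $P=kb-b^2\phi(b)$ and $U=ka+a^2\phi(-a)$. With $\delta=b-a$, the assertion becomes
$$a^2b^2\big(\phi(-a)-\phi(b)\big)\le k(a+b)\delta^2. \tag{3.3}$$
We have
$$g_r''(1+x)=r(r-2+rx)e^{-rx},\qquad g_r'''(1+x)=r^2(3-r-rx)e^{-rx}.$$
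As $r\le3$, the third derivative is non-negative for $x\le0$ and at least $-r^2/e$ for $x\ge0$. So $\phi$ increases for $x\le0$, and $\phi'\ge-r^2/(6e)\ge-r^2/16$ for $x\ge0$. Moreover, for $w=rx\ge0$,
$$g_r''(1+x)-g_r''(1-x)=2r\big(w\cosh w-(r-2)\sinh w\big)\ge\tfrac23rw^3.$$
Hence $\phi(x)-\phi(-x)\ge r^4x^3/30$ for $x\ge0$.

If $b\le a$, then $\phi(-a)\le\phi(-b)\le\phi(b)$, and (3.3) holds. If $b>a$, then
$$\phi(-a)-\phi(b)\le\frac{r^2\delta}{16}-\frac{r^4a^3}{30}\le\min\Big\{\frac{r^2\delta}{16},\frac{\delta^2}{32a^3}\Big\},$$
where the second bound comes from maximizing over $r^2$. For $b\le2a$, the left side of (3.3) is thus at most $b\delta^2/16$, which suffices. For $b\ge2a$, it is at most $k^2b^2\delta/16$, because $ra\le k$, while the right side is at least $kb^2\delta/2$. This proves (3.3).

*(ii) The case $a>a_r$.* Now $U=U_r$. The function $a\mapsto ka^3-Pa^2$ increases for $a\ge2P/(3k)$, and its minimum on $[0,\infty)$ is $-4P^3/(27k^2)$. If $2P/(3k)\le a_r$, the assertion follows from (i) at $a=a_r$.

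Otherwise, put $\theta=P/(kb)$ and $w=b/a_r$, so that $\theta w>3/2$. It suffices to show that $4P^3/(27k^2)+b^2U_r\le kb^3$, that is,
$$\tfrac4{27}\theta^3+E/w\le1. \tag{3.4}$$
Note that $E/w<\frac23E\theta$. Also $-g_r'$ attains its maximum $e^{k-1}$ at $2/r$ and decreases afterwards. Thus $\theta\le e^{k-1}/k$, and $\theta\le1$ if $k\ge1$. We distinguish three ranges.

- For $1\le k\le2$, the left side of (3.4) is at most $\frac4{27}+\frac23\cdot1.1<0.89$.
- For $\frac12\le k\le1$, we have $\theta<1.22$ and $E<0.72$, so it is less than $0.86$.
- For $\frac13\le k\le\frac12$, we have $\theta<1.55$ and $E<0.6$. If $\theta\le1.4$, it is less than $0.97$.

It remains to treat $\frac13\le k\le\frac12$ with $\theta\ge1.4$. Here $g_r''(1+x)\ge-r(2-r)$ for $x\ge0$, which gives $\theta\le1+(2-r)w/2\le1+w/3$. The left side of (3.4) is then at most $\frac4{27}\theta^3+0.2/(\theta-1)$. This is convex on $[1.4,1.55]$ and less than $0.92$ at both ends. ∎

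**Lemma 3.2.** *If $\psi_1\ge\psi_2$ at $(a,b)$, then for every $r>0$*
$$a^2V+b^2U\le\kappa\,(a^3+b^3). \tag{3.5}$$

*Proof.* *(i) The case $r\le3$, $V=P$.* For $r\ge4/3$, this is Lemma 3.1. For $1\le r\le4/3$, it follows from the case $r=4/3$, since $P$ and $U$ are non-decreasing in $r$ and $\kappa\ge1/3$.

For $r\le1$ we have $P\le1-(1+rb)e^{-rb}\le rb/2$. By (3.2) and $a^2b\le\frac23a^3+\frac13b^3$, the left side of (3.5) is at most $\frac r3a^3+(1-\frac56r)b^3$. Both coefficients are at most $1-r/2\le\kappa$.

*(ii) The case $r\le3$, $V=1-g_r(l)$.* Put
$$t=\frac{a^3}{a^3+b^3},\qquad r'=\min\{r,4/3\},\qquad \sigma=\tfrac9{16}\big(e^{16r'/25}-1\big).$$
The hypothesis says that $l\ge\frac9{25}t^{2/3}$. We have
$$\frac Va\le\frac{1-g_{r'}(l)}a=1-l\,\frac{e^{r'a}-1}a .$$
This bound increases with $a$, because $g_{r'}$ is concave on $[0,1]$. The quotient $(e^{r'a}-1)/a$ also increases with $a$. Hence
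$$V/a\le1-\sigma\quad\text{if }a\le\tfrac{16}{25},\qquad V/a\le1-\sigma t^{2/3}\quad\text{if }a\ge\tfrac{16}{25}. \tag{3.6}$$

Let $r\le1$. Then $\sigma\ge\frac9{25}r+\frac{72}{625}r^2\ge1-\kappa$. By (3.2) and (3.6),
$$\frac{a^2V+b^2U}{a^3+b^3}\le t-(1-\kappa)t^{5/3}+(1-r)(1-t).$$
Since $1-\kappa\le r/2$, the right side increases on $[0,1]$. Its value at $t=1$ is $\kappa$.

Let $1<r\le3$. As $g_r(l)\le1$, we have $a>a_r$ and $U=U_r\le kEa$. The minimum of $\frac9{16}(e^{16s/25}-1)-\frac34s$, attained where $e^{16s/25}=25/12$, exceeds $-0.26$. So $\sigma\ge\bar\sigma:=\frac34r'-0.26$. Put
$$F=\max_{0\le t\le1}\big(t-\bar\sigma t^{5/3}\big)\ge1-\sigma .$$
If $a\ge16/25$, then (3.6) and $ab^2\le\frac13 2^{2/3}(a^3+b^3)$ give
$$a^2V+b^2U\le\big(F+\tfrac56U_r\big)(a^3+b^3).$$
If $a\le16/25$, we use $b^2U_r\le\kappa b^3+4U_r^3/(27\kappa^2)$. Here $U_r^3\le(kEa)^3=rkE^2U_ra^3$, with $E<1.1$ and, by (3.1), $rk\le4\kappa^2$. Therefore
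$$a^2V+b^2U\le\big(F+\tfrac56U_r\big)a^3+\kappa b^3 .$$

In both cases it suffices to check that $F+\frac56U_r\le\kappa$. On each of $[1,4/3]$ and $[4/3,3]$, the left side is convex in $r$ and the right side is concave. So only three values of $r$ matter.

- At $r=1$, we have $F=0.51<13/24=\kappa$.
- At $r=4/3$, we have $F=\frac25(0.6/0.74)^{3/2}<0.2921$ and $U_r<0.0468$. The left side is less than $0.332<1/3$.
- At $r=3$, $F$ is unchanged and $U_r<1.47$. The left side is less than $2$.

*(iii) The case $r>3$.* We have $\partial_rg_r(y)=(1-y)g_r(y)$. So $V$ grows with $r$ at rate at most $b$, and $U$ at rate at most $ae^{r-1}/r$. On the other hand,
$$\kappa'(r)\ge10e^{r-3}/r\ge e^{r-1}/r\ge1.$$
Since $a^2b+ab^2\le a^3+b^3$, (3.5) follows from the case $r=3$. ∎

**Lemma 3.3.** *Let $T=2(1-l)/(1+l)$. If $\psi_2=\psi$ at $(a,b)$, then for every $r>0$*
$$\min_{[l,u]}g_r\ge l\big(1+(1-\kappa)T\big).$$

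*Proof.* At the left end, $g_r(l)\ge l(1+ra)\ge l(1+rT/2)$, which suffices by (3.1). At the right end, by (3.1) and monotonicity in $r$, it is enough to prove that
$$g_r(u)\ge l(1+\omega T)\qquad\text{for }\omega:=2-r\le2/3. \tag{3.7}$$
From $\psi_2\ge\psi_1$ we get $b^3\le a^3\big(\frac{27}{125}l^{-3/2}-1\big)$. Thus $l\le9/25$. If $l\ge1/4$, then $b^3\le\frac{27}{64}\cdot0.728$, so $b<0.7$.

*(i) The case $b\le1$.* We have $b\le b_0$ and $l\le l_0$ for one of the following rows, in which $T_0=2(1-l_0)/(1+l_0)$ and $\gamma=g_2(1+b_0)$.

| $b_0$ | $l_0$ | $T_0$ | $\gamma$ | $\gamma(1+\frac23b_0)$ | $l_0(1+\frac23T_0)$ |
|---|---|---|---|---|---|
| $0.7$ | $0.36$ | $16/17$ | $>0.419$ | $>0.614$ | $<0.586$ |
| $1$ | $0.25$ | $6/5$ | $>0.2706$ | $>0.451$ | $0.45$ |

Now $g_r(u)\ge g_r(1+b_0)=\gamma e^{\omega b_0}\ge\gamma\max\{0,1+\omega b_0\}$. For $\omega\le0$, (3.7) follows from $\gamma\ge l$ and $T\ge T_0\ge b_0$. For $0\le\omega\le2/3$, the table gives, by linearity in $\omega$,
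$$\gamma(1+\omega b_0)\ge l_0(1+\omega T_0)\ge l(1+\omega T).$$
The last step holds because $lT$ increases with $l$ for $l\le\sqrt2-1$.

*(ii) The case $b=1+x>1$.* Here $l<1/4$, so $1\le T\le2$. From $\psi_2\ge\psi_3$ we obtain
$$1/l=\tfrac{25}9\psi_2^2+2-l\ge\tfrac{25}9e^{4x}+\tfrac74\ge\max\big\{4e^{3x},\tfrac92e^{2x}\big\}.$$
The first entry of the maximum comes from the arithmetic-geometric mean inequality, as $(25/27)^3\cdot\frac74>1$. The second comes from $\frac{25}9e^{4x}+\frac74\ge\frac94(e^{4x}+1)$. Also $g_r(u)\ge2e^{-2}e^\omega e^{-rx}$.

For $\omega\le-1$, (3.7) is trivial. For $-1\le\omega\le0$,
$$g_r(u)\ge\tfrac14(1+\omega)e^{-3x}\ge l(1+\omega T).$$
For $\omega\ge0$, the bounds $e^\omega\ge\frac12e^{1/2}(1+2\omega)$ and $e^{3/2}<9/2$ give
$$g_r(u)\ge e^{-3/2}(1+2\omega)e^{-2x}\ge l(1+\omega T). \qquad ∎$$

**Lemma 3.4.** *If $\psi_\nu=\psi$ at $(a,b)$, then for every $r>0$*
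$$\nabla\psi_\nu(a,b)\cdot(V-a,\,U-b)\le(\kappa(r)-1)\,\psi(a,b).$$

*Proof.* For $\nu=1$, this is Lemma 3.2. For $\nu=2$, it is Lemma 3.3, since $\partial_a\psi_2=\psi_2/(lT)$ and $V-a=l-\min_{[l,u]}g_r$.

For $\nu=3$, the inequality $\psi_3\ge b$ forces $b\ge1$, and we need $2(U-b)\le\kappa-1$. If $r\le1$, this follows from (3.1) and (3.2). If $r\ge1$, then $2(U-b)\le2(U_r-1)$. On $[1,3]$ this is at most $r-2\le\kappa-1$, by convexity and the values at the ends. For $r\ge3$ it is at most $\kappa-1$, because $2e^2<15$. ∎

## 4. Global asymptotic stability of the positive equilibrium

**Theorem 4.1.** *If $N_\kappa$ is an M-matrix, then $x^*$ is robustly GAS, and in particular absolutely GAS.*

*Proof.* By Theorem 2.1, it suffices to exclude expanding boxes. Suppose that $[l,u]$ is one, and write $l_i=x_i^*(1-\xi_i)$, $u_i=x_i^*(1+\eta_i)$. Put
$$c_{ij}=a_{ij}x_j^*/x_i^*,\qquad \mu_i=\beta_ie^{-x_i^*}.$$
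The equilibrium equations read $d_i=\sum_jc_{ij}+\mu_i$. For $i\in J$, let $U^i,V^i$ be the values of $U,V$ for $(r,a,b)=(x_i^*,\xi_i,\eta_i)$. Then (2.2) becomes
$$\sum_jc_{ij}(\xi_i-\xi_j)<\mu_i(V^i-\xi_i),\qquad \sum_jc_{ij}(\eta_i-\eta_j)<\mu_i(U^i-\eta_i). \tag{4.1}$$

Let $w_j=\psi(\xi_j,\eta_j)$, which is positive on $J$ and zero off $J$. Fix $i\in J$, and choose $\nu$ with $\psi_\nu(\xi_i,\eta_i)=w_i$. Since $\psi_\nu$ is convex and $\psi_\nu\le\psi$,
$$w_i-w_j\le\nabla\psi_\nu(\xi_i,\eta_i)\cdot(\xi_i-\xi_j,\,\eta_i-\eta_j)\qquad\text{for all }j.$$
The gradient is non-negative and non-zero. So (4.1) and Lemma 3.4 yield
$$\sum_jc_{ij}(w_i-w_j)<\mu_i\big(\kappa(x_i^*)-1\big)w_i .$$

For the vector $v$ with components $v_j=x_j^*w_j$, this says that $(N_\kappa v)_i<0$ for $i\in J$. For $i\notin J$ we have $v_i=0$ and $(N_\kappa v)_i\le0$. Hence $-N_\kappa v\ge\varepsilon v$ for some $\varepsilon>0$. As $e^{-N_\kappa t}\ge0$, it follows that $e^{-N_\kappa t}v\ge e^{\varepsilon t}v$ for $t\ge0$. Thus $N_\kappa$ has an eigenvalue with negative real part, a contradiction. ∎

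**Remark 4.1.** The $i$th component of $N_\kappa x^*$ is $\beta_ih(x_i^*)(1-\kappa(x_i^*))$. Since $\kappa\le1$ on $(0,2]$, the condition $x_i^*\le2$ for all $i$ gives $N_\kappa x^*\ge0$, so that $N_\kappa$ is an M-matrix. Theorem 4.1 therefore contains [11, Theorems 5.1 and 5.2]. Since $\kappa<1$ on $(0,2)$, patches with $x_i^*<2$ can compensate for patches with $x_i^*>2$.

The next lemma belongs to the known linear theory of Hofbauer and So [15] and Faria and Oliveira [10]. We prove it in the form needed here.

**Lemma 4.1.** *If $N_0$ is a non-singular M-matrix, then $x^*$ is locally exponentially stable for all constant delays. If $N_0$ is not an M-matrix, then $x^*$ is unstable for some positive constant delays.*

*Proof.* By the principle of linearized stability [14], it suffices to locate the zeros of $\det\Delta(\lambda)$, where
$$\Delta(\lambda)=\lambda I+L-\operatorname{diag}\Big(h'(x_i^*)\sum_k\beta_{ik}e^{-\lambda\tau_{ik}}\Big).$$
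In the first case, choose $v>0$ with $N_0v>0$. Then $\Delta(\lambda)\operatorname{diag}(v)$ is strictly diagonally dominant for $\operatorname{Re}\lambda\ge0$.

In the second case, take $\tau_{ik}=\nu_i\tau$, with $\nu_i=1$ if $h'(x_i^*)<0$ and $\nu_i=2$ otherwise. As $\tau\to\infty$, $\det\Delta((z+\pi\mathrm i)/\tau)$ converges locally uniformly to $\det Q(z)$, where
$$Q(z)=L-\operatorname{diag}\big(\beta_i|h'(x_i^*)|e^{-\nu_iz}\big).$$
For real $z$, the least real part of the eigenvalues of $Q(z)$ is itself an eigenvalue. It is negative at $z=0$ and positive for large $z$. So $\det Q$ has a positive zero and does not vanish identically. By Hurwitz's theorem, $\det\Delta$ has a zero with positive real part for large $\tau$. ∎

**Theorem 4.2.** *Assume that $4/3\le x_i^*\le3$ for all $i$; this holds in particular if $e^{4/3}\le\gamma_i\le e^3$ for all $i$. Then the following are equivalent:*

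*(a) $N_0$ is an M-matrix;*

*(b) $x^*$ is stable for all positive constant delays;*

*(c) $x^*$ is absolutely GAS;*

*(d) $x^*$ is robustly GAS.*

*Proof.* The equilibrium equation gives $e^{x_i^*}\le\gamma_i$ at a largest component and $e^{x_i^*}\ge\gamma_i$ at a smallest one. This proves the assertion about the $\gamma_i$.

Clearly (d) implies (c), and (c) implies (b). By Lemma 4.1, (b) implies (a). Finally $N_\kappa=N_0$ in the given range, so (a) implies (d) by Theorem 4.1. ∎

**Example 4.1.** Take the two-patch system of [11, Figure 3], with $d_1=d_2=2$, $a_{12}=a_{21}=1$, $\beta_1=3$, and let $\beta_2$ vary. With $s=x_1^*$,
$$x_2^*=2s-3h(s),\qquad \beta_2=(2x_2^*-s)/h(x_2^*).$$
Both increase with $s$ for $s\ge3/2$. The condition $x_2^*\le2$ of [11] gives global stability for $\beta_2$ up to about $9.23$.

If $2\le x_2^*\le3$, then $3/2<s<2$, so Theorem 4.2 applies. Condition (a) reads
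$$\big(2-3|h'(s)|\big)\big(2-(2x_2^*-s)(1-1/x_2^*)\big)\ge1.$$
Both factors decrease on this range. For $x_2^*\ge3$ the second factor is non-positive, so (a) fails. Hence $x^*$ is absolutely GAS exactly for $\beta_2\le\beta^*$, where $\beta^*\approx10.35$ is determined by equality above.

## 5. Local versus global stability

We now show that the restriction on $x^*$ in Theorem 4.2 cannot be dropped. For $r>2$ and $0<p<1$, consider
$$\begin{aligned}x_1'(t)&=-x_1(t)+(1-p)r\,x_2(t)+pe^r\,h(x_1(t-\tau_1)),\\ x_2'(t)&=-r\,x_2(t)+\tfrac12x_1(t)+\tfrac12re\,h(x_2(t-\tau_2)).\end{aligned}\tag{5.1}$$
This system satisfies the standing assumptions, and $x^*=(r,1)$. For $0\le k_2<2$, the matrix $L-\operatorname{diag}(\beta_ie^{-x_i^*}k_i)$ is a non-singular M-matrix if and only if
$$(1-pk_1)(2-k_2)>1-p. \tag{5.2}$$
For $N_0$, this means $p<1/(2r-3)$. In the variables $y_1=x_1/r$, $y_2=x_2$, the system is
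$$\begin{aligned}y_1'&=-y_1+(1-p)y_2+p\,g_r(y_1(t-\tau_1)),\\ y_2'&=r\big[-y_2+\tfrac12y_1+\tfrac12g_1(y_2(t-\tau_2))\big].\end{aligned}\tag{5.3}$$

**Theorem 5.1.** *Let $p=e^{-\theta r}$ in (5.1).*

*(i) If $\theta\ge1$ and $r\ge3$, then $x^*$ is robustly GAS.*

*(ii) If $0<\theta<1$, there is $\tau>0$ such that the following holds for all large $r$. The equilibrium is locally exponentially stable for all constant delays, but for $\tau_1=\tau_2=\tau$ some positive solution does not converge to it.*

*Proof.* (i) We have $p\kappa(r)\le5e^{-3}<1/4$ and $\kappa(1)=13/24$. Since $\frac34\cdot\frac{35}{24}>1$, (5.2) holds for $N_\kappa$, and Theorem 4.1 applies.

(ii) For large $r$ we have $p<1/(2r-3)$ and $p\le1/2$. Local stability follows from Lemma 4.1. Fix $\delta>0$, $H>1$ and $\tau>1$, independent of $r$, such that
$$2\delta<1-\theta,\qquad g_1(H)<\delta/2,\qquad 3He^{-\tau/4}<\delta/2.$$
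Call $t_1\ge0$ a *peak time* of a solution of (5.3) if $y_1,y_2\ge H$ on $[t_1-\tau,t_1]$ and $y_1(t_1),y_2(t_1)\le2H$.

*Claim 1. If $t_1$ is a peak time, then $y_1(t_1+\tau)<\delta$.*

On $[t_1,t_1+\tau]$, both delayed values of $g_r$ and $g_1$ in (5.3) are at most $g_1(H)$. Replacing them by $g_1(H)$ gives a cooperative ODE, for which
$$g_1(H)\,(1,1)+He^{-(t-t_1)/4}\,(3,2)$$
is a supersolution. It dominates $y$ at $t_1$, and the claim follows by comparison.

*Claim 2. For large $r$, every peak time $t_1$ is followed by a time $t_2>t_1+\tau$ such that $y_1,y_2>H$ on $[t_2-\tau,t_2]$.*

Let $s$ be the first time after $t_1$ at which $y_1=\delta$. Since $y_1'\ge-y_1$, we have $s-\log2>t_1$ and $\delta\le y_1\le2\delta$ on $[s-\log2,s]$. On the same interval shifted by $\tau$, the delayed term in the first equation is therefore at least
$$K_r=\delta e^{(1-2\delta-\theta)r}.$$
Hence $y_1(s+\tau)\ge K_r/2$, and $y_1\ge\frac12K_re^{-\tau-1}$ on $[s+\tau,s+2\tau+1]$. The second equation then gives $y_2\ge\frac18K_re^{-\tau-1}$ on $[s+\tau+1,s+2\tau+1]$. As $K_r\to\infty$, the claim holds with $t_2=s+2\tau+1$.

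Now take the constant initial function $y=(H,H)$, so that $0$ is a peak time. Suppose that $y(t)\to(1,1)$. After each time $t_2$ given by Claim 2, there is a first time when one component equals $H$. That component has a non-positive derivative there, so (5.3) shows that the other one is at most $2H$. This time is thus a new peak time.

Peak times are therefore unbounded. By Claim 1, $y_1<\delta$ at arbitrarily large times, a contradiction. ∎

**Remark 5.1.** The exponential rate of $\kappa$ is optimal, even for constant delays. Let $\tilde\kappa$ be any non-negative weight with $\tilde\kappa(1)<1$ for which the M-matrix test implies that $x^*$ is absolutely GAS. Suppose that $\tilde\kappa(r)\le e^{\theta'r}$ along a sequence $r\to\infty$, for some $\theta'\in(0,1)$. Then (5.2) holds along this sequence for large $r$, with $p=e^{-\theta r}$ and $\theta'<\theta<1$. This contradicts Theorem 5.1(ii). Hence $\liminf_{r\to\infty}r^{-1}\log\tilde\kappa(r)\ge1$.

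For variable delays, a lower bound on $x^*$ is needed in Theorem 4.2, however close the upper bound is to 2.

**Theorem 5.2.** *For every $r>2$ there is $p\in(0,1)$ such that, for (5.1), $N_0$ is a non-singular M-matrix but $x^*=(r,1)$ is not robustly GAS.*

*Proof.* In the notation of (4.1), a box with $J=\{1,2\}$ is expanding if
$$\begin{aligned}\eta_1-(1-p)\eta_2&<pU^1,&\qquad 2\eta_2-\eta_1&<U^2,\\ \xi_1-(1-p)\xi_2&<pV^1,&\qquad 2\xi_2-\xi_1&<V^2.\end{aligned}$$
First take $p=1/(2r-3)$. Put $k=r-1$, $q=r(r-2)/2$ and $c=(1-p)/20$, and note that $pk=(1+p)/2<1$. For small $s>0$, let
$$\xi_1=s,\qquad \eta_1=s+(q/k-c)s^2,\qquad \xi_2=s/2+s^2/20,\qquad \eta_2=\eta_1/2-s^3 .$$
Then $U^2=0$, and up to terms of order $s^3$,
$$U^1=ks+qs^2,\qquad V^1=ks-kcs^2,\qquad V^2=s^2/8.$$
In the two inequalities involving $U^1$ and $V^1$, the right side exceeds the left side by $pkc\,s^2+O(s^3)$ and by $(1-pk)c\,s^2+O(s^3)$, respectively. The other two read $-2s^3<0$ and $s^2/10<s^2/8+O(s^3)$.

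So the box is expanding for small $s$. It remains expanding when $p$ is lowered slightly, and then $N_0$ is a non-singular M-matrix. Theorem 2.1 completes the proof. ∎

**Remark 5.2.** For bounded variable delays, Theorem 2.1 characterizes global stability for every system (1.1). For constant delays, our characterization covers the range of Theorem 4.2, and Theorem 5.1 shows that the same linear condition cannot cover all systems. We do not claim that the end points $4/3$ and $3$ are optimal. In particular, we have not decided whether (a) implies (c) under the sole assumption that $x_i^*\le3$ for all $i$.
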